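\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}

\title{A short proof that the $\mathbb{N}^2$-shift over a finite alphabet is hypersmooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ol}{\Omega^{\omega^\ell}}
\newcommand{\EOl}{E^{\Omega}_{\ell}}
\newcommand{\EOT}{E^{\Omega}_{2}}
\newcommand{\m}{\bar{m}}
\newcommand{\w}{\bar{w}}
\newcommand{\res}{\restriction}
\newcommand{\Cof}{\operatorname{Cof}}

\begin{document}

\begin{abstract}
We give a short proof of Schneider's theorem that the shift action of $\N^2$ on $\Omega^{\omega^2}$, for $\Omega$ finite, generates a hypersmooth equivalence relation. The main step is a coloring lemma for an arbitrary pair of commuting Borel maps, which treats all directions in $\Z^2$ at once. Where that lemma does not apply, the relation is controlled by a single Borel function. The argument also gives hypersmoothness in measure in every dimension.
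\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

An equivalence relation on a standard Borel space is \emph{smooth} when its classes are the fibers of a Borel map into $\mathbb{R}$, and \emph{hypersmooth} when it is an increasing countable union of smooth relations. If these relations can be chosen to have Borel transversals, it is \emph{hyperselective}. Throughout, $\Omega$ is a finite set with at least two elements. The monoid $\N^\ell$ acts on $\Ol$ by $(\bar a\cdot x)(\bar k)=x(\bar a+\bar k)$, and we put
\begin{equation}\label{eq:E}
x\mathrel{\EOl}y\quad:\Longleftrightarrow\quad \bar a\cdot x=\bar b\cdot y\ \text{ for some }\bar a,\bar b\in\N^\ell.
\end{equation}
Our purpose is to give a short proof of the main result of \cite{Sch}.

\begin{theorem}[Schneider]\label{thm:main}
The equivalence relation $\EOT$ is hypersmooth, and in fact hyperselective.
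\end{theorem}

The case $\ell=1$ goes back to Dougherty, Jackson and Kechris \cite{DJK}, who showed that any one Borel function generates a hypersmooth relation. Countably many commuting Borel maps generate a hyperfinite relation if they are invertible, by Gao and Jackson \cite{GJ}, or just bounded-to-one, by Shinko, Weilacher and Yu \cite{SWY}; see also \cite{GHZ}. For arbitrary commuting maps the answer is different. Wang \cite{Wang} and, independently, Bursics, Imolay-Kocsis, Lyons and Vidny\'anszky \cite{BILV} found two commuting Borel maps whose relation is not hypersmooth. Wang showed moreover that Theorem \ref{thm:main} fails for infinite alphabets and in dimensions $\ell\geq3$. Both papers quote Theorem \ref{thm:main} from \cite{Sch}. (The introduction of \cite{Wang} also describes a criterion for planar actions with countably many binary observations, proved in Section 11 there. We do not use it and have not compared its proof with ours.)

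We keep the overall plan of \cite{Sch}. The space is divided into periodic, wild and tame parts. On the tame part, finite Borel colorings give marker sets, the marker sets give a hypersmooth subrelation by the cascade argument of Jackson, Kechris and Louveau \cite{JKL}, and a finite index argument finishes the proof. In \cite{Sch} most of the work lies in making this division. The directions $(1,0)$, $(0,1)$, $(1,1)$ and $(1,-1)$ are studied in turn, the last by a long case analysis. The remaining directions are reduced to these by block codes, and the periodic points are classified by their groups of periods. Three changes remove this work.
\begin{enumerate}[(1)]
\item One test decides tameness for every nonzero $\m\in\Z^2$. We ask whether the places at which $x$ fails to be $\m$-periodic recur along rays of direction $(|m_1|,|m_2|)$. If they do not, one argument covers all $\m$ (Section \ref{sec:wild}).
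\item One lemma about commuting maps (Lemma \ref{lem:walk}) produces all the colorings. The case analysis is replaced by two parities attached to a finite walk.
\item Marker sets and the index of a subrelation are considered only inside forward orbits. No metric on the classes is needed, nor the forward image of any Borel set, and the periodic part takes a few lines.
\end{enumerate}
The proof of hypersmoothness quotes only the theorem of \cite{DJK} on a single function. To pass from hypersmooth to hyperselective we quote a general result of Kechris and Louveau \cite{KL}, as \cite{Sch} does. No result of \cite{Sch} is assumed, and the ideas taken from it are identified where they occur.

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation, and Section \ref{sec:hs} contains the finite index lemma. Section \ref{sec:markers} derives hypersmoothness from marker sets. Section \ref{sec:colorings} derives marker sets from colorings, states the decomposition (Theorem \ref{thm:tech}), and deduces Theorem \ref{thm:main} from it. The three parts of the decomposition are treated in Sections \ref{sec:periodic}--\ref{sec:tame}. Section \ref{sec:measure} records the consequence for invariant measures in higher dimensions.

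\bigskip

\noindent\textbf{Use of AI}. The proofs and the text of this paper were produced by an AI system.

\section{Preliminaries}\label{sec:prelim}

\subsection{Borel equivalence relations}

Hypersmoothness pulls back along Borel reductions, and so passes to Borel subsets. If countably many invariant Borel sets cover the space and $E$ is hypersmooth on each of them, then $E$ is hypersmooth: make the sets disjoint and combine the exhaustions level by level. The \emph{tail relation} of a map $g:X\to X$ relates $x$ and $y$ when $g^i(x)=g^j(y)$ for some $i,j\in\N$.

\begin{fact}[{\cite[Theorem 8.1]{DJK}}]\label{fact:DJK}
The tail relation of a Borel map from a standard Borel space to itself is hypersmooth.
\end{fact}

\subsection{Actions of $\N^\ell$ and cofinal sets}

On $\Z^\ell$ we write $\preceq$ for the coordinatewise order and $|\cdot|$ for the maximum norm. We put $\dot n:=(n,\ldots,n)$ and $\N^\ell_{\leq n}:=\{0,\ldots,n\}^\ell$. The positive and negative parts of $\m\in\Z^\ell$ are $\m^+,\m^-\in\N^\ell$, so that $\m=\m^+-\m^-$. The word \emph{first} refers to a fixed enumeration of $\N^\ell$.

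An \emph{$\N^\ell$-space} is a standard Borel space $X$ with an action of $\N^\ell$ by Borel maps. We write $E_X$ for the relation defined on it as in \eqref{eq:E}, and call $\N^\ell\cdot x$ the \emph{forward orbit} of $x$. A Borel set $Y\subseteq X$ that is closed under the action is again an $\N^\ell$-space, and $E_Y=E_X\res Y$.

A subset of $\N^\ell$ is \emph{cofinal} if it meets $\bar a+\N^\ell$ for every $\bar a\in\N^\ell$. Since $\N^\ell$ is directed, a finite union of sets is cofinal only if one of the sets is. For $B\subseteq X$ and $x\in X$, let
\[
B(x):=\{\bar a\in\N^\ell:\bar a\cdot x\in B\}\qquad\text{and}\qquad \Cof(B):=\{x\in X: B(x)\text{ is cofinal}\}.
\]
We have $\bar b+B(\bar b\cdot x)=B(x)\cap(\bar b+\N^\ell)$. Hence $\Cof(B)$ is $E_X$-invariant, and it is Borel if $B$ is.

\section{Finite index and hyperselectivity}\label{sec:hs}

The next lemma is a version of \cite[Lemma 3.8 and Corollary 3.11]{Sch}, proved by the same idea. Its hypothesis concerns forward orbits only.

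\begin{lemma}\label{lem:index}
Let $X$ be an $\N^\ell$-space and let $F\subseteq E_X$ be a hypersmooth equivalence relation on $X$. If every forward orbit meets only finitely many $F$-classes, then $E_X$ is hypersmooth.
\end{lemma}

\begin{proof}
Let $\mathcal C(x)$ be the set of $F$-classes $C$ for which $C(x)$ is cofinal. It is finite and nonempty, and it depends only on the $E_X$-class of $x$. Let $V(x)$ consist of the first element of $C(x)$ for each $C\in\mathcal C(x)$. The condition $\bar a\in V(x)$ is Borel in $x$, since it is expressed using $F$ and quantifiers over $\N^\ell$.

Write $F$ as an increasing union of relations $F_n$, where $F_n$ is the kernel of a Borel map $f_n:X\to\mathbb R$. Let $E'_n$ be the kernel of the Borel map
\[
x\ \longmapsto\ \{f_n(\bar a\cdot x):\bar a\in V(x)\}
\]
into the standard Borel space of finite subsets of $\mathbb R$. Then $E'_n$ is smooth, and $x\mathrel{E'_n}y$ says that the nonempty finite sets $V(x)\cdot x$ and $V(y)\cdot y$ meet the same $F_n$-classes. Thus $E'_n\subseteq E'_{n+1}\subseteq E_X$. If $x\mathrel{E_X}y$, these two finite sets meet the same $F$-classes, and hence the same $F_n$-classes for large $n$. So $E_X=\bigcup_nE'_n$.
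\end{proof}

The rest of this section is needed only for the word ``hyperselective'', and follows \cite[Observations 3.6 and 3.7]{Sch}. Let $E_1$ be eventual equality on $(2^\omega)^\omega$, and let $I$ be the equivalence relation on $2^\omega$ with a single class.

\begin{fact}[{\cite[Lemma 3.2]{KL}}]\label{fact:KL}
Let $E$ be a hypersmooth equivalence relation on a Borel subset of a Polish space, all of whose classes are $K_\sigma$. Then $E\times I$ is Borel isomorphic to the restriction of $E_1$ to an invariant Borel set.
\end{fact}

\begin{corollary}\label{cor:selective}
Let $\ell\geq2$ and let $X\subseteq\Ol$ be an invariant Borel set. If $E_X$ is hypersmooth, then it is hyperselective.
\end{corollary}

\begin{proof}
Each class is a countable union of compact sets $\{y:\bar b\cdot y=\bar a\cdot x\}$. Let $\partial$ be the infinite set $\N^\ell\setminus(\dot1+\N^\ell)$. The map $x\mapsto(\dot1\cdot x,\,x\res\partial)$ is a Borel bijection from $X$ to $X\times\Omega^\partial$, and it shows that $E_X$ is Borel isomorphic to $E_X\times I$. Now apply Fact \ref{fact:KL}. The relation $E_1$ is hyperselective, as the sequences whose first $n$ terms are zero form a transversal for equality beyond those terms. The same is then true of its restriction to any invariant Borel set.
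\end{proof}

\section{From marker sets to hypersmoothness}\label{sec:markers}

\begin{definition}
Let $X$ be an $\N^\ell$-space and let $p\geq1$. A set $Y\subseteq X$ is \emph{$p$-sparse} if for every $x\in X$, distinct $\bar a,\bar b\in Y(x)$ satisfy $|\bar a-\bar b|>p$. A \emph{$p$-marker set} is a $p$-sparse Borel set $Y$ such that $Y(x)$ meets $\N^\ell_{\leq2p}$ for every $x\in X$.
\end{definition}

The following is the cascade argument of \cite{JKL}, run in the forward direction as in \cite[Section 4]{Sch}.

\begin{lemma}\label{lem:cascade}
If the $\N^\ell$-space $X$ has a $p$-marker set for every $p\geq1$, then $E_X$ is hypersmooth.
\end{lemma}

\begin{proof}
For $n\geq1$, put $p_n:=n+2(p_1+\cdots+p_{n-1})$ and fix a $p_n$-marker set $Y_n$. Let $g_n(x):=\bar a\cdot x$, where $\bar a$ is the first element of $Y_n(x)\cap\N^\ell_{\leq2p_n}$, and let $f_n:=g_n\circ\cdots\circ g_1$. The kernels of the maps $f_n$ increase, and their union is a hypersmooth relation $F\subseteq E_X$.

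Fix $x$. If $\bar a\in\N^\ell_{\leq n}$, then $f_n(\bar a\cdot x)=\bar b\cdot x$ for some $\bar b\in Y_n(x)$ with
\[
|\bar b|\leq n+2(p_1+\cdots+p_n)=3p_n.
\]
The cube $\N^\ell_{\leq3p_n}$ is covered by $3^\ell$ cubes of diameter $p_n$, each containing at most one point of $Y_n(x)$. So $\N^\ell_{\leq n}\cdot x$ meets at most $3^\ell$ classes of $F$. As this holds for all $n$, the same bound holds for $\N^\ell\cdot x$, and Lemma \ref{lem:index} applies.
\end{proof}

\section{Borel colorings and the decomposition}\label{sec:colorings}

\begin{definition}
Let $X$ be an $\N^\ell$-space and let $\m\in\Z^\ell$ be nonzero. An \emph{$\m$-coloring} of $X$ is a Borel function $c$ on $X$ with finite range such that $c(\m^+\cdot x)\neq c(\m^-\cdot x)$ for all $x\in X$.
\end{definition}

Such a $c$ satisfies $c(\bar a\cdot x)\neq c(\bar b\cdot x)$ whenever $\bar a-\bar b=\pm\m$; apply the definition to $\min(\bar a,\bar b)\cdot x$.

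Marker sets come from colorings by the usual greedy algorithm \cite{KST,GJ}. We shift by $\dot p$ at each stage, so that the algorithm only ever looks forward; compare \cite[Theorem 5.5]{Sch}.

\begin{lemma}\label{lem:greedy}
If the $\N^\ell$-space $X$ has an $\m$-coloring for every nonzero $\m\in\Z^\ell$, then it has a $p$-marker set for every $p\geq1$.
\end{lemma}

\begin{proof}
Taking the product of $\m$-colorings for $0<|\m|\leq p$, we get a Borel map $c:X\to\{1,\ldots,K\}$ whose fibers are $p$-sparse. Write $Tx:=\dot p\cdot x$ and $Q:=\N^\ell_{\leq2p}$. Define Borel sets $Y_0,\ldots,Y_K$ by letting $Y_0:=\emptyset$ and putting $x\in Y_k$ if
\[
\text{(a) }\ Tx\in Y_{k-1},\qquad\text{or}\qquad\text{(b) }\ c(T^kx)=k\ \text{ and }\ Y_{k-1}(x)\cap Q=\emptyset.
\]

Each $Y_k$ is $p$-sparse, by induction. Indeed, suppose that $\bar a,\bar b\in Y_k(x)$ and $0<|\bar a-\bar b|\leq p$. The points $\bar a\cdot x$ and $\bar b\cdot x$ cannot both satisfy (a), as $Y_{k-1}$ is $p$-sparse. They cannot both satisfy (b), as $c^{-1}(k)$ is $p$-sparse. And if $\bar a\cdot x$ satisfies (a), then $\bar a-\bar b+\dot p\in Y_{k-1}(\bar b\cdot x)\cap Q$, so $\bar b\cdot x$ does not satisfy (b).

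Next we show by induction that $Y_k(x)$ meets $Q$ whenever $c(T^{k+1}x)\leq k$. This is vacuous for $k=0$. For $k\geq1$ we have $Y_{k-1}(Tx)\subseteq Y_k(x)$ by (a), so we may assume that $Y_{k-1}(Tx)$ misses $Q$. The inductive hypothesis for $Tx$ then forces $c(T^{k+1}x)=k$. Hence $Tx$ satisfies (b), and $\dot p\in Y_k(x)\cap Q$.

Thus $Y_K$ is a $p$-marker set.
\end{proof}

We now return to the shift. For nonzero $\m\in\Z^\ell$, write $\w:=\m^++\m^-$ and define
\begin{align*}
D_{\m}&:=\{x\in\Ol: x(\m^+)\neq x(\m^-)\},\\
R_{\m}&:=\{x\in\Ol: n\w\cdot x\in D_{\m}\text{ for infinitely many }n\in\N\}.
\end{align*}
Since $\Cof(R_{\m})\subseteq\Cof(D_{\m})$, the space $\Ol$ is partitioned into the invariant Borel sets
\[
P_{\m}:=\Ol\setminus\Cof(D_{\m}),\qquad W_{\m}:=\Cof(D_{\m})\setminus\Cof(R_{\m}),\qquad X_{\m}:=\Cof(R_{\m}).
\]
We call them the \emph{periodic}, \emph{wild} and \emph{tame} parts for $\m$.

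\begin{theorem}\label{thm:tech}
Let $\m\in\Z^\ell$ be nonzero.
\begin{enumerate}[(i)]
\item If $\ell=2$, then $\EOT\res P_{\m}$ is hypersmooth.
\item If $\ell=2$, then $\EOT\res W_{\m}$ is hypersmooth.
\item For every $\ell$, the space $X_{\m}$ has an $\m$-coloring with at most $96|\Omega|^2$ colors.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:tech}]
Let $X_*:=\bigcap_{\m\neq\bar0}X_{\m}$. By (iii) and Lemmas \ref{lem:greedy} and \ref{lem:cascade}, $\EOT\res X_*$ is hypersmooth. The complement of $X_*$ is covered by the countably many invariant Borel sets $P_{\m}$ and $W_{\m}$, to which (i) and (ii) apply. So $\EOT$ is hypersmooth, and it is hyperselective by Corollary \ref{cor:selective}.
\end{proof}

\begin{remark}
This also recovers the technical theorem \cite[Theorem 5.9]{Sch}. Take $\Omega=2$ and $\ell=2$. The graph $\mathcal G_{2,n}$ of that theorem joins free points $x$ and $y$ when $\bar a\cdot x=\bar b\cdot y$ for distinct $\bar a,\bar b\in\N^2_{\leq n-1}$, and then $\dot n\cdot x=(\dot n-\bar a+\bar b)\cdot y$. Let $c$ be the product of one $\m$-coloring of $X_*$ for each of the $2n(n-1)$ pairs $\pm\m$ with $0<|\m|<n$. Then $x\mapsto c(\dot n\cdot x)$ properly colors $\mathcal G_{2,n}\res X_*$ with at most $384^{2n(n-1)}$ colors, which is within the bound $3^{n^2}4^{n^4}$ given there.
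\end{remark}

\section{The periodic part}\label{sec:periodic}

\begin{proof}[Proof of Theorem \ref{thm:tech}(i)]
Choose $\bar v\in\{(1,1),(1,2)\}$ not parallel to $\m$, and let $F$ be the tail relation of the map $x\mapsto\bar v\cdot x$ on $P_{\m}$. It is hypersmooth by Fact \ref{fact:DJK}.

Fix $x\in P_{\m}$, and choose $\bar c$ such that $D_{\m}(x)$ misses the quadrant $\bar c+\N^2$. Then $x$ takes equal values at any two points of this quadrant that differ by $\m$. By convexity, the same holds for points that differ by a multiple of $\m$. So if $\bar a,\bar b\in\N^2$ and $\bar a-\bar b=j\m+k\bar v$ with $j,k\in\Z$, then
\[
(\bar a+n\bar v)\cdot x=(\bar b+(n+k)\bar v)\cdot x\quad\text{for all large }n,
\]
and therefore $\bar a\cdot x\mathrel{F}\bar b\cdot x$. Since $\langle\m,\bar v\rangle$ has finite index in $\Z^2$, the forward orbit of $x$ meets only finitely many $F$-classes. Apply Lemma \ref{lem:index}.
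\end{proof}

\section{The wild part}\label{sec:wild}

On the wild part, the set $D_{\m}(x)$ drifts away from every line of direction $\w$. We follow its edge with a single function. Sequences of points along such an edge are also the tool in \cite[Sections 7 and 8]{Sch}.

\begin{proof}[Proof of Theorem \ref{thm:tech}(ii)]
Write $D:=D_{\m}$. The Borel set $W:=\{x\in W_{\m}:R_{\m}(x)=\emptyset\}$ is closed under the action and meets the forward orbit of each $x\in W_{\m}$. Shifting $x$ by the first element of $W(x)$ reduces $\EOT\res W_{\m}$ to $E_W$, so it suffices to treat $W$.

Let $\lambda(\bar a):=w_1a_2-w_2a_1$. Each level set of $\lambda$ in $\N^2$ is a finite union of rays $\bar a+\N\w$. For $x\in W$, the set $D(x)$ is cofinal and has finite intersection with each such ray, so $\lambda$ is finite-to-one on $D(x)$. Hence $W$ is the union of the two Borel sets
\[
W^{\pm}:=\big\{x\in W:\{\bar a\in D(x):\pm\lambda(\bar a)\geq0\}\text{ is cofinal}\big\}.
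\]
Replacing $0$ here by another integer changes the inner set by finitely many points, so $W^+$ and $W^-$ are $E_W$-invariant. Exchanging the two coordinates turns $W^-$ into the set $W^+$ belonging to $(m_2,m_1)$, so we need only consider $W^+$. We may assume $w_1>0$, since otherwise $\lambda(\bar a)\geq0$ forces $a_1=0$ and $W^+$ is empty.

Order the points $\bar a\in\N^2$ lexicographically by the pair $(\lambda(\bar a),a_1)$; for the rest of the proof, \emph{least} refers to this order. It is translation invariant, and it well-orders every set on which $\lambda$ is bounded below. Say that $\bar d$ is \emph{ahead of} $\bar e$ if $d_1>e_1$ and $\lambda(\bar d)\geq\lambda(\bar e)$. This implies $\bar e\preceq\bar d$. Define a Borel map $g:W^+\to W^+$ by
\[
g(x):=\bar a\cdot x,\quad\text{where $\bar a$ is the least point of $D(x)$ ahead of $\bar0$.}
\]
Then $g(\bar e\cdot x)=\bar e'\cdot x$, where $\bar e'$ is the least point of $D(x)$ ahead of $\bar e$. We claim that $E_{W^+}$ is the tail relation of $g$, so that Fact \ref{fact:DJK} finishes the proof. It is enough to show that the $g$-orbits of $x$ and $\bar b\cdot x$ meet, for all $x\in W^+$ and $\bar b\in\N^2$.

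Let $H$ be the cofinal set $\{\bar a\in D(x):\lambda(\bar a)\geq\min(0,\lambda(\bar b))\}$. Only finitely many $\bar a\in H$ have $\lambda(\bar a)<\max(0,\lambda(\bar b))$. Choose $s$ larger than $b_1$ and than the first coordinates of these points, and let $\bar d$ be the least point of $H$ with $d_1\geq s$. Then $\bar d$ is ahead of both $\bar0$ and $\bar b$.

Start at $\bar0$ or at $\bar b$ and iterate $\bar e\mapsto\bar e'$. Since $\lambda$ never decreases, every step lands in $H$. If $\bar d$ is ahead of $\bar e$, then $\bar e'$ equals or precedes $\bar d$. In the latter case $\lambda(\bar e')\leq\lambda(\bar d)$, and $e'_1<s\leq d_1$ by the choice of $\bar d$, so $\bar d$ is still ahead of $\bar e'$. The first coordinate increases at each step, so the iteration reaches $\bar d$. Thus both $g$-orbits contain $\bar d\cdot x$.
\end{proof}

\section{The tame part}\label{sec:tame}

The next lemma is the heart of the proof. The function $r$ below, the color $\psi$, and the idea of counting the steps of a terminating process modulo $2$ come from the study of the direction $(1,-1)$ in \cite[Section 8]{Sch}. The simplification lies in the choice of the walk.

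\begin{lemma}\label{lem:walk}
Let $S$ and $U$ be commuting Borel maps from a standard Borel space $Z$ to itself, let $\phi:Z\to\Omega$ be Borel, and put $D:=\{z:\phi(Sz)\neq\phi(Uz)\}$. Suppose that for each $z\in Z$ there are $i,j\in\N$ such that $S^{i+n}U^{j+n}z\in D$ for infinitely many $n$. Then there is a Borel function $c$ on $Z$, taking at most $96|\Omega|^2$ values, such that $c(Sz)\neq c(Uz)$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Let $r(z):=\min\{i+j:S^iU^jz\in D\}$. Then
\begin{equation}\label{eq:r}
\min\{r(Sz),r(Uz)\}\geq r(z)-1,\quad\text{with equality if }z\notin D.
\end{equation}
The hypothesis gives
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty} r(S^nU^nz)<\infty\quad\text{for every }z.
\end{equation}
Say that a function \emph{separates at $z$} if its values at $Sz$ and $Uz$ differ. Thus $\phi$ separates on $D$, and $r\bmod3$ separates wherever $|r(Sz)-r(Uz)|$ is $1$ or $2$. It remains to handle equal values of $r$ and large jumps.

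\smallskip
\noindent\underline{Equal values}. Consider the word
\[
s_z(i):=\phi\big(S^iU^{r(z)+1-i}z\big),\qquad0\leq i\leq r(z)+1.
\]
It is nonconstant, by the definition of $r(z)$. Let $\psi(z)$ record its first letter and the parity of the length of its initial constant block. If $r(Sz)=r(Uz)$, then $s_{Sz}$ is obtained from $s_{Uz}$ by deleting the first letter and appending a letter. So either the first letters of these words differ, or the initial block of $s_{Sz}$ is shorter by exactly one. In both cases $\psi$ separates at $z$.

\smallskip
\noindent\underline{Large jumps}. Let $L:=\{z:r(Sz)\geq r(z)+2\}$. Then
\begin{equation}\label{eq:L}
z\in L\setminus D\quad\Longrightarrow\quad Sz\notin D\ \text{ and }\ Uz\in L.
\end{equation}
The first conclusion holds because $r(Sz)>0$. For the second, \eqref{eq:r} gives $r(Uz)=r(z)-1$ and $r(SUz)\geq r(Sz)-1\geq r(Uz)+2$.

Define a \emph{walk} from any starting point by the following rule. At a point $y$:
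\begin{itemize}
\item if $y\in L$, step to $Sy$;
\item if $y\notin L$ and $Uy\in L$, step to $Uy$;
\item otherwise, stop.
\end{itemize}
Picturing $S$ as horizontal and $U$ as vertical, the walk moves right while it is in $L$, and climbs one step when that puts it back in $L$.

Every walk stops. To see this, note that an $S$-step raises $r$ by at least $2$, while by \eqref{eq:r} an application of $U$ lowers it by at most $1$. Moreover, every $U$-step is followed by an $S$-step. If the walk from $z$ were infinite, then for each $n\geq1$ its $n$th $S$-step would arrive at $S^nU^jz$ for some $j\leq n$, with $r(S^nU^jz)\geq2n-j$. Applying $U$ another $n-j$ times would give $r(S^nU^nz)\geq n$, contrary to \eqref{eq:liminf}.

Let $k(z)$ be the least $k$ with $S^kz\notin L$, and let $u(z)$ be the total number of $U$-steps in the walk from $z$. Both are finite. We claim that
\[
\alpha(z):=\big(k(z)\bmod2,\ u(z)\bmod2\big)
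\]
separates at every $z\in L\setminus D$. Put $k:=k(z)\geq1$, so that $k(Sz)=k-1$. By \eqref{eq:L} and induction, $S^iz\in L\setminus D$ and $S^iUz\in L$ for all $i<k$. Hence, using only $S$-steps, the walk from $Sz$ reaches $S^kz$ and the walk from $Uz$ reaches $S^kUz$. If $S^kUz\notin L$, then $k(Uz)=k=k(Sz)+1$. If $S^kUz\in L$, then the walk from $Sz$ takes a $U$-step from $S^kz$ to $S^kUz$, after which the two walks coincide; so $u(Sz)=u(Uz)+1$. This proves the claim.

If $z\notin D$ and $r(Sz)\geq r(Uz)+3$, then $r(z)=r(Uz)+1$ by \eqref{eq:r}, so $z\in L\setminus D$ and $\alpha$ separates at $z$. Exchanging the roles of $S$ and $U$, we get a function $\alpha'$ that separates at every $z\notin D$ with $r(Uz)\geq r(Sz)+3$.

\smallskip
The Borel function $c:=(\phi,\ r\bmod3,\ \psi,\ \alpha,\ \alpha')$ therefore separates everywhere. It takes at most $|\Omega|\cdot3\cdot2|\Omega|\cdot4\cdot4=96|\Omega|^2$ values.
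\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}(iii)]
Let $S$ and $U$ be the shifts by $\m^+$ and $\m^-$ (one of which may be the identity), and let $\phi(x):=x(\bar0)$. Then $SU$ is the shift by $\w$, and $D_{\m}=\{x:\phi(Sx)\neq\phi(Ux)\}$. Put
\[
Z:=\{x\in\Ol:S^iU^jx\in R_{\m}\text{ for some }i,j\in\N\}.
\]
Since $SU$ maps $R_{\m}$ into itself, the conditions $x\in Z$, $Sx\in Z$ and $Ux\in Z$ are equivalent. So Lemma \ref{lem:walk} applies to $Z$; let $c_0$ be the function it provides.

For $x\in X_{\m}$, the set $Z(x)\supseteq R_{\m}(x)$ is nonempty. Let $\bar b(x)$ be its first element, and put $c(x):=c_0(\bar b(x)\cdot x)$. As $Z(Sx)=Z(x)=Z(Ux)$, the point $z:=\bar b(x)\cdot x$ satisfies
\[
c(Sx)=c_0(Sz)\neq c_0(Uz)=c(Ux).
\]
Thus $c$ is an $\m$-coloring of $X_{\m}$.
\end{proof}

This completes the proofs of Theorems \ref{thm:tech} and \ref{thm:main}.

\section{Invariant measures in higher dimensions}\label{sec:measure}

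The dimension entered only in Sections \ref{sec:periodic} and \ref{sec:wild}, so the tame part can be handled for every $\ell$. We obtain the following statement, whose case of the fair coin measure is \cite[Theorem 10.1]{Sch}. A point $x$ is \emph{free} if $\bar a\mapsto\bar a\cdot x$ is injective.

\begin{corollary}
Let $\ell\geq2$ and $X_*:=\bigcap_{\m\neq\bar0}X_{\m}\subseteq\Ol$. Then $\EOl\res X_*$ is hyperselective, and $\mu(X_*)=1$ for every shift-invariant Borel probability measure $\mu$ under which almost every point is free.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:tech}(iii), Lemmas \ref{lem:greedy} and \ref{lem:cascade}, and Corollary \ref{cor:selective}. For the second, fix $\m\neq\bar0$. The set $P_{\m}$ contains no free point, so it is null. By Poincar\'e recurrence for the shift by $\w$, the set $D_{\m}\setminus R_{\m}$ is null, and hence so are its preimages under all shifts. Thus $D_{\m}(x)\subseteq R_{\m}(x)$ for almost every $x$, and $W_{\m}$ is null as well.
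\end{proof}

\end{document}
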